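\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cW{\mathcal{W}}
\def\fg{\mathfrak{g}}
\def\f{\varphi}
\def\e{\varepsilon}
\def\la{\lambda}
\def\p{\partial}
\def\wt{\widetilde}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\VE}{VE}

\begin{document}
\title{A Morales--Ramis--Sim\'o theorem for integrable evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an evolution equation with an infinite hierarchy of symmetries, and prove that its variational equations of all orders along any travelling wave have commutative differential Galois groups, for all values of the spectral parameters. No Lax pair is assumed. The result holds for systems whose leading matrix is constant with distinct nonzero eigenvalues, and for scalar equations whose first canonical density is not a total derivative. An example shows that this last condition cannot be dropped. We also treat the first variational equation along finite-gap solutions.
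\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Consider a system of evolution equations
$$u_{t}=F(u,\p_{x}u,\dots,\p_{x}^{n}u),\qquad u\in\C^{m},\quad n\geq 2,$$
and a travelling wave $\f$ of this system. In the frame that moves with the wave, a perturbation $e^{\la t}v(x)$ obeys, at first order, a linear ordinary differential equation $Lv=\la v$. The interactions between such perturbations obey the higher variational equations. Each of these equations has a differential Galois group; see \cite{VdPS}. For a finite dimensional Hamiltonian system, Morales-Ruiz, Ramis and Sim\'o proved that complete integrability forces the Galois groups of all the variational equations to be virtually commutative \cite{MR,MRS}. Ayoul and Zung extended this to non-Hamiltonian systems \cite{AZ}.

We ask whether the same is true for evolution equations, when integrability means, as in \cite{MSY}, the existence of an infinite hierarchy of symmetries. The partial answers that we know of are of three kinds.
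\begin{enumerate}
\item When a Lax pair is given, $Lv=\la v$ can usually be solved by squared eigenfunctions; see \cite{GGKM,DLS,UD}. Recently, Morales-Ruiz, Ramis and Zurro \cite{MRZ} studied the first variational equation along the cnoidal waves of the Korteweg--de Vries equation from the Galoisian point of view, using the spectral curve of $L$ itself. They expect a similar description along finite-gap solutions.
\item A symmetry that vanishes at $\f$ gives an operator that commutes with $L$. This is classical, and commuting operators of this kind are used in stability theory; see \cite{HLP}. It does not suffice for our question. By a theorem of Braverman, Etingof and Gaitsgory \cite{BEG}, a monic scalar operator $L$ has a commutative Galois group for generic $\la$ if and only if it commutes with an operator whose order is \emph{prime} to that of $L$. The definition of integrability says nothing of this kind about the orders of the symmetries.
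\item For scalar polynomial equations that are homogeneous of positive weight, the classification of Sanders and Wang \cite{SW} gives these orders, and the criterion of \cite{BEG} can then be applied.
\end{enumerate}

Our aim is to answer the question without a Lax pair, without a classification, and for the variational equations of every order. We treat the systems whose leading matrix is constant with distinct nonzero eigenvalues. We also treat the scalar equations for which the first canonical density $\rho=(\p F/\p(\p_{x}^{n}u))^{-1/n}$ is not a total derivative. In both cases all the Galois groups are commutative. When $\rho$ is a total derivative, the answer can be negative.

The main step is to construct an operator of order $1$ modulo $n$ that commutes with $L$. It comes from the invariance by translation, although the translation does not fix $\f$. We use the quadratic terms of the hierarchy to correct $\p_{x}$ into a pseudodifferential operator of order one that commutes with $L$, and we prove that this operator is a quotient of differential operators.

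\medskip
Section \ref{sec1} contains the definitions and a lemma on specialization of parameters. In Section \ref{sec2} we construct the commuting operator, see Proposition \ref{propP}, and apply it to travelling waves and to finite-gap solutions. The results are gathered in Theorem \ref{main}. Section \ref{sec3} is devoted to examples. They include a necessary condition for integrability on the resonances of the Painlev\'e test, and the counterexample mentioned above.

\section{Evolution equations and their variational equations}\label{sec1}

We write $u_{j}\in\C^{m}$ for the variable that stands for $\p_{x}^{j}u$. Fix $n_{0}\geq n\geq2$ and a polydisc $\Omega$ in the space of $(u_{0},\dots,u_{n_{0}})$. Let $\cA$ be the ring of the functions of finitely many $u_{j}$ that are holomorphic for $(u_{0},\dots,u_{n_{0}})\in\Omega$ and all values of the other variables. The total derivative $D=\sum_{j}u_{j+1}\cdot\p/\p u_{j}$ acts on $\cA$ with kernel $\C$.

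Let $G$ be an element of $\cA$ or of $\cA^{m}$. Its \emph{order} $N$ is the largest $j$ such that $G$ depends on $u_{j}$. Its linearization is $G_{*}=\sum_{j}(\p G/\p u_{j})D^{j}$, and its \emph{leading matrix} is $\p G/\p u_{N}$. We say that $F,G\in\cA^{m}$ \emph{commute}, or that $G$ is a \emph{symmetry} of $F$, if
\begin{equation}\label{eqsym}
F_{*}G=G_{*}F.
\end{equation}
Let $\p_{G}$ be the derivation $h\mapsto h_{*}G$ of $\cA$. Linearizing (\ref{eqsym}) gives
\begin{equation}\label{eqlin}
\p_{F}(G_{*})-\p_{G}(F_{*})=[F_{*},G_{*}].
\end{equation}

Throughout, $F$ has order $n$ and leading matrix
$$\rho^{-n}\Lambda,\qquad \Lambda=\diag(c_{1},\dots,c_{m}),$$
where the $c_{i}\in\C^{*}$ are distinct and $\rho\in\cA$ vanishes nowhere. For $m=1$ this is no restriction, once $\Omega$ avoids the zeros of $\p F/\p u_{n}$. Let $G$ be a symmetry of order $N\geq2$, with leading matrix $g$. The coefficient of $D^{n+N}$ in (\ref{eqlin}) shows that $g$ is diagonal. The diagonal part of the coefficient of $D^{n+N-1}$ shows that $D(\rho^{N}g)=0$. Hence $g=\rho^{-N}\Lambda_{G}$, with $\Lambda_{G}$ constant and diagonal. We call $G$ \emph{nondegenerate} if $\Lambda_{G}$ is invertible, which is automatic for $m=1$.

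We say that $u_{t}=F$ is \emph{integrable} if it has pairwise commuting nondegenerate symmetries $G_{1},G_{2},\dots$ of strictly increasing orders. We will be interested in two cases:
\begin{enumerate}
\item[(I)] $m$ is arbitrary and $\rho=1$;
\item[(II)] $m=1$ and $\rho\notin D\cA$.
\end{enumerate}

A \emph{travelling wave} is a solution $\f(x-ct)$, where $\f$ is holomorphic on a disc $\Delta$ and has its jets in $\Omega$. Replacing $F$ by $F+cu_{1}$ changes neither the symmetries nor the leading matrix, so we assume that $F(\f)=0$. Let $F^{(r)}$ be the $r$-th differential of $F$ at $\f$. It is a symmetric $r$-linear differential operator. We put $L=F^{(1)}$ and $\p=d/dx$, and we also write $\rho$ for the function $\rho(\f)$.

Let $\cM$ be the field of meromorphic functions on $\Delta$. Let $\cR\subset\cM$ be the differential $\C$-algebra generated by $\rho^{\pm1}$ and the coefficients of all the $F^{(r)}$, and let $K$ be its field of fractions. Note that $K$ does not depend on the symmetries. For instance, $K\subset\C(\f,\f',\dots,\f^{(n-1)})$ if $F$ is rational and $\rho=1$.

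Let $k\geq1$ and $\la=(\la_{1},\dots,\la_{k})\in\C^{k}$, and let $\e_{1},\dots,\e_{k}$ be commuting variables with $\e_{i}^{2}=0$. For a nonempty $I\subset\{1,\dots,k\}$, put $\la_{I}=\sum_{i\in I}\la_{i}$ and $\e_{I}=\prod_{i\in I}\e_{i}$. Then $\f+\sum_{I}\e_{I}e^{\la_{I}t}v_{I}(x)$ solves $u_{t}=F$ if and only if, for all $I$,
\begin{equation}\label{eqVE}
(L-\la_{I})v_{I}=-\sum F^{(r)}(v_{I_{1}},\dots,v_{I_{r}}),
\end{equation}
where the sum runs over the partitions $\{I_{1},\dots,I_{r}\}$ of $I$ with $r\geq2$. This is the \emph{$k$-th variational equation} $\VE_{k}(\la)$. If the $\la_{i}$ are equal and $v_{I}$ depends only on $|I|$, we recover the usual expansion in powers of one small parameter.

As in \cite{MRS}, we make (\ref{eqVE}) linear. Put $y_{I}=(v_{I},\dots,v_{I}^{(n-1)})$. The tensors $y_{I_{1}}\otimes\dots\otimes y_{I_{r}}$, indexed by the nonempty families of pairwise disjoint nonempty sets, satisfy a first order linear system with coefficients in $\cR[\la]$. The solutions obtained in this way span all its solutions, because distinct monomials in the initial values of the $y_{I}$ are linearly independent. Therefore the solutions of (\ref{eqVE}) generate a Picard--Vessiot extension of $K$. Its Galois group is by definition the Galois group of $\VE_{k}(\la)$.

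The next lemma reduces our problem to generic values of $\la$. Its first assertion is close to the specialization theorems of \cite{Ka,An}; we give a direct proof. In this lemma $\Delta$ may be a polydisc, and $\cR$ may be any algebra of holomorphic functions on $\Delta$ that has countable dimension over $\C$ and is stable under the partial derivatives.

\begin{lem}\label{lemspec}
Let $dY=A(\la)Y$ be a compatible linear system with coefficients in $\cR[\la_{1},\dots,\la_{k}]$, and let $Y_{\la}$ be the fundamental solution equal to the identity at the centre of $\Delta$. Assume that the Galois group of $K(Y_{\la})$ over $K$ is commutative for all $\la$ in a nonempty open subset of $\C^{k}$. Then it is commutative for all $\la\in\C^{k}$. The same holds for the extension generated by the derivatives of $Y_{\la}$ with respect to $\la$, up to any given order.
\end{lem}

\begin{proof}
The Galois group $H_{\la}$ acts by $Y_{\la}\mapsto Y_{\la}h$, where $h$ is a constant matrix. It is commutative if and only if there is a vector space $\cC$ of pairwise commuting constant matrices with $1\in\cC$ and $H_{\la}\cC=\cC$. Indeed, these conditions imply $H_{\la}\subset\cC$, and conversely we may take for $\cC$ the span of $H_{\la}$.

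Let $C_{1},\dots,C_{r}$ be a basis of $\cC$. By the Galois correspondence, $H_{\la}\cC=\cC$ if and only if $Y_{\la}C_{1}\wedge\dots\wedge Y_{\la}C_{r}$ is proportional to a nonzero vector $b$ with entries in $\cR$. Write $\cR$ as an increasing union of finite dimensional spaces $\cR_{j}$. Fix $r$ and $j$, and require the entries of $b$ to lie in $\cR_{j}$. The pairs $(\cC,[b])$ then form a projective variety, and proportionality is a closed analytic condition on $(\la,\cC,[b])$. By Remmert's proper mapping theorem, the set of the $\la$ for which $H_{\la}$ is commutative is a countable union of closed analytic subsets of $\C^{k}$. By Baire's theorem, one of them is $\C^{k}$.

Now let $\la'$ be obtained from $\la$ by adding $s$ to $\la_{i}$. The pair $(Y_{\la},(Y_{\la'}-Y_{\la})/s)$ satisfies a block triangular system with coefficients in $\cR[\la,s]$. For $s\neq0$ its Picard--Vessiot field is $K(Y_{\la},Y_{\la'})$, whose Galois group is commutative. By the first assertion the group is also commutative for $s=0$, where the field is $K(Y_{\la},\p_{\la_{i}}Y_{\la})$. We conclude by iterating this construction.
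\end{proof}

\section{Commutativity of the differential Galois groups}\label{sec2}

In this section $u_{t}=F$ is integrable and $F(\f)=0$.

\subsection{}
We begin with some facts on pseudodifferential operators. Let $\cN$ be a differential module over $K$, of any dimension, with derivation $\xi\mapsto\xi'$. Let $\Psi(\cN)$ be the space of $m\times m$ matrices of formal series $\sum_{j\leq d}\xi_{j}\p^{j}$, with $\xi_{j}\in\cN$. The Leibniz rule makes $\Psi(\cN)$ a bimodule over the ring $\Psi(K)$. A morphism of differential modules acts on the coefficients and commutes with both multiplications. We write $X_{+}$ for the sum of the terms of $X$ with $j\geq0$, and $X_{-}=X-X_{+}$. We call $X$ \emph{differential} if $X_{-}=0$.

We will use the formal diagonalization of $L$; see \cite{Wi,MSY}. There are $S=1+\sum_{j\geq1}S_{j}\p^{-j}$ and scalar operators $R_{i}=\rho^{-1}\p+\cdots$ such that
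$$S^{-1}LS=\diag(c_{1}R_{1}^{n},\dots,c_{m}R_{m}^{n}).$$
Indeed, $[\Lambda,\cdot]$ is invertible on off-diagonal matrices, so we may determine off-diagonal $S_{j}$ one after the other, and then extract $n$-th roots. The coefficients of $S$ and of the $R_{i}$ lie in the differential algebra generated by $\rho^{\pm1}$ and the coefficients of $L$. For $X\in\Psi(\cN)$ we put $\wt X=S^{-1}XS$.

\begin{lem}\label{lemord}
Let $\theta$ be an endomorphism of the differential module $\cN$. Let $X\in\Psi(\cN)$ and $Y=[L,X]-\theta X$.
\begin{enumerate}
\item If $i\neq j$ and $\wt X_{ij}\neq0$, then $\ord\wt Y_{ij}=\ord\wt X_{ij}+n$.
\item If $\wt X_{ii}=\xi\p^{d}+\cdots$, then $\wt Y_{ii}=nc_{i}\rho^{-n-d}(\rho^{d}\xi)'\,\p^{n+d-1}+\cdots$.
\end{enumerate}
In particular, if the derivation of $\cN$ is injective, so is the map $X\mapsto Y$.
\end{lem}

\begin{proof}
We have $\wt Y_{ij}=c_{i}R_{i}^{n}\wt X_{ij}-c_{j}\wt X_{ij}R_{j}^{n}-\theta\wt X_{ij}$. This gives (1), since $c_{i}\neq c_{j}$. For (2) we use
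$$[a\p^{n}+\cdots,\ \xi\p^{d}+\cdots]=(na\xi'-da'\xi)\p^{n+d-1}+\cdots$$
with $a=c_{i}\rho^{-n}$. The term $\theta\wt X_{ii}$ has order at most $d<n+d-1$.
\end{proof}

Let $\cW=K[\p]^{1\times m}$ be the space of linear differential forms $w\mapsto\xi(w)$ in a vector $w$. It is a differential module for $\xi'=\p\circ\xi$, and this derivation is injective. A differential operator $M\in\Psi(K)$ defines the endomorphism $\theta_{M}(\xi)=\xi\circ M$ of $\cW$. Euclidean division by $L$ shows that $\cW$ is a free $K[\theta_{L}]$-module of rank $mn$.

Parts (1) and (3) of the next lemma go back to Schur \cite{Sch} and to Burchnall and Chaundy \cite{BC}.

\begin{lem}\label{lemcent}
\leavevmode
\begin{enumerate}
\item The elements of $\Psi(\cM)$ that commute with $L$ are the operators
$$S\diag(g_{1}(R_{1}),\dots,g_{m}(R_{m}))S^{-1},\qquad g_{i}\in\C((z^{-1})).$$
They commute with each other, and their coefficients lie in $\cR$.
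\item Let $X\in\Psi(\cN)$. Let $M_{1},M_{2},\dots\in\Psi(K)$ commute with $L$, have invertible leading matrices, and have orders that tend to infinity. If the orders of the $[M_{\nu},X]$ are bounded above, then $\wt X_{ii}$ commutes with $R_{i}$ for all $i$.
\item Let $M$ be a differential operator that commutes with $L$. There is a polynomial $\chi_{M}\in\C[\la,\mu]$, monic of degree $mn$ in $\mu$, such that $\chi_{M}(L,M)=0$ and such that $\chi_{M}(\la,\cdot)$ is the characteristic polynomial of $M$ on $\ker(L-\la)$ for every $\la\in\C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $X$ commute with $L$, and apply Lemma \ref{lemord} with $\theta=0$. We find that $\wt X$ is diagonal, and that the leading term of $\wt X_{ii}$ is that of a constant multiple of some $R_{i}^{d}$. We subtract this multiple and repeat.

(2) Suppose that $E=[R_{i},\wt X_{ii}]$ is nonzero, of order $d$. By the Leibniz rule, $[R_{i}^{j},\wt X_{ii}]$ has order $d+j-1$ for $j\neq0$, and its leading coefficient is $j\rho^{1-j}$ times that of $E$. The series $g_{i}$ attached to $M_{\nu}$ by (1) has degree $\ord M_{\nu}$. Hence $[g_{i}(R_{i}),\wt X_{ii}]$ has order $d+\ord M_{\nu}-1$ for large $\nu$, which is not bounded.

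(3) Let $\chi_{M}$ be the characteristic polynomial of $\theta_{M}$ on the $K[\theta_{L}]$-module $\cW$. For $\la\in\C$, evaluation puts $\cM\otimes_{K}\cW/(\theta_{L}-\la)\cW$ and $\cM\otimes_{\C}\ker(L-\la)$ in duality. So $\chi_{M}(\la,\cdot)$ is the characteristic polynomial of $M$ on $\ker(L-\la)$, and $\chi_{M}$ has constant coefficients. The Cayley--Hamilton theorem gives $\chi_{M}(L,M)=0$.
\end{proof}

\subsection{}\label{subsym}
Let $\fg$ be the space of the symmetries of $F$ that vanish at $\f$. It contains $F$. By (\ref{eqsym}), every symmetry $G$ satisfies $L(G(\f))=0$, and $\ker L$ has dimension $mn$. So any $mn+1$ of the $G_{j}$ have a nontrivial linear combination in $\fg$. Thus \emph{$\fg$ contains nondegenerate symmetries of arbitrarily large order}.

Let $G\in\fg$ and $M=G^{(1)}$. We expand (\ref{eqsym}) at $\f$. The terms of degree one give $[L,M]=0$.

\begin{lem}\label{lemK}
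For $G\in\fg$, the coefficients of all the $G^{(r)}$ lie in $K$.
\end{lem}

\begin{proof}
For $r=1$ this is Lemma \ref{lemcent}(1). Let $r\geq2$. The terms of degree $r$ of (\ref{eqsym}) express
$$LG^{(r)}(v_{1},\dots,v_{r})-\sum_{i}G^{(r)}(v_{1},\dots,Lv_{i},\dots,v_{r})$$
through the $F^{(j)}$, and the $G^{(j)}$ with $j<r$. By induction, this operator has coefficients in $K$.

Let $\cN$ be the module of the scalar multilinear differential forms in $v_{1},\dots,v_{r-1}$ with coefficients in $\cM$, modulo those with coefficients in $K$. Its derivation is injective, since it multiplies the top degree part of the symbol of a form by the sum of the $r-1$ symbol variables. Let $\theta$ be the sum of the substitutions $v_{i}\mapsto Lv_{i}$, for $i<r$. Seen as an operator in $v_{r}$, $G^{(r)}$ has a class $X\in\Psi(\cN)$, and $[L,X]-\theta X=0$. By Lemma \ref{lemord}, $X=0$.
\end{proof}

An element $X\in\Psi(\cW)$ assigns to each $w\in\cM^{m}$ an operator $X(w)\in\Psi(\cM)$. For a differential operator $M$ that commutes with $L$, we define
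$$\delta_{M}X=[M,X]-\theta_{M}X,\qquad\hbox{that is,}\qquad(\delta_{M}X)(w)=[M,X(w)]-X(Mw).$$
The maps $\delta_{L}$ and $\delta_{M}$ commute. For $G\in\fg$, define differential elements of $\Psi(\cW)$ by $B(w)=F^{(2)}(w,\cdot)$ and $Q_{G}(w)=G^{(2)}(w,\cdot)$. With $M=G^{(1)}$, the terms of degree two of (\ref{eqsym}) give
\begin{equation}\label{eqcoc}
\delta_{L}Q_{G}=\delta_{M}B.
\end{equation}
Since $G$ does not depend explicitly on $x$, we also have
\begin{equation}\label{eqtr}
M\f'=0,\qquad Q_{G}(\f')=[\p,M].
\end{equation}

We now fix a nondegenerate $G_{0}\in\fg$ of order greater than $n$, and put $M_{0}=G_{0}^{(1)}$. Let $g_{1},\dots,g_{m}$ be the series attached to $M_{0}$. By Lemma \ref{lemcent}(3), the pair $(c_{i}z^{n},g_{i}(z))$ satisfies the equation of an irreducible curve $\Gamma_{i}\subset\C^{2}$. This curve is not a line, because $\deg g_{i}>n$. Let $f$ be the reduced equation of $\Gamma=\bigcup_{i}\Gamma_{i}$. Then $f(L,M_{0})=0$. For $r\geq2$ we have
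\begin{equation}\label{eqres}
\dim\{(\gamma_{1},\dots,\gamma_{r})\in\Gamma^{r}\ |\ \gamma_{1}+\dots+\gamma_{r}\in\Gamma\}<r.
\end{equation}
Indeed, every component of $\Gamma^{r}$ has a smooth point where the tangents at $\gamma_{1}$ and $\gamma_{2}$ are not parallel, so addition maps it dominantly to $\C^{2}$.

\subsection{}
We come to the main step. Let $\rho_{*}\in\cW$ be the linearization of $\rho$ at $\f$. We call $\f$ \emph{exceptional} if there is $\tau\in\cW$ such that
$$\rho_{*}=\p\circ\tau\qquad\hbox{and}\qquad\rho=\tau(\f').$$
In case (I) no wave is exceptional, since the first equation forces $\tau=0$.

\begin{propo}\label{propP}
If $\f$ is not exceptional, then $L$ commutes with a differential operator of the form
\begin{equation}\label{eqP}
P=\rho^{-nq-1}\Lambda^{q}\,\p^{nq+1}+\cdots,\qquad q\geq0.
\end{equation}
\end{propo}

The proof rests on two lemmas about the equation $\delta_{L}X=B$, which is the equation for removing the quadratic terms of $F$. Let $\ell$ denote the right multiplication by $L$ on $\Psi(\cW)$. The first lemma adapts to a nonconstant background the use of two dispersion laws in \cite{ZS,SW}.

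\begin{lem}\label{lemZ}
There are a nonzero polynomial $r$ in two variables over $\C$ and a differential $Z\in\Psi(\cW)$ such that $\delta_{L}Z=r(\ell,\theta_{L})B$.
\end{lem}

\begin{proof}
Three pairs of maps act on the differential elements of $\Psi(\cW)$: the left multiplications by $(L,M_{0})$, the right multiplications by $(L,M_{0})$, and $(\theta_{L},\theta_{M_{0}})$. These six maps commute, and each pair satisfies $f=0$. The pair $(\delta_{L},\delta_{M_{0}})$ is the first pair minus the two others.

In the polynomial ring in six variables, consider the ideal generated by the three copies of $f$ and by $\delta_{L}$, $\delta_{M_{0}}$. By (\ref{eqres}), its zero set has dimension at most one. By the Nullstellensatz, it contains a nonzero polynomial $r(\ell,\theta_{L})$. Hence $r(\ell,\theta_{L})=\alpha\delta_{L}+\beta\delta_{M_{0}}$, where $\alpha$ and $\beta$ are polynomials in the six maps. By (\ref{eqcoc}), we may take $Z=\alpha B+\beta Q_{G_{0}}$.
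\end{proof}

The second lemma uses the whole hierarchy.

\begin{lem}\label{lemU}
There is $U\in\Psi(\cW)$ with the following properties.
\begin{enumerate}
\item $r(\ell,\theta_{L})U$ is differential.
\item $\delta_{M}U=\theta_{L}Q_{G}$ for all $G\in\fg$, where $M=G^{(1)}$.
\item $U=-\rho^{-1}\sigma\,\p+(\hbox{terms of order}\leq0)$, where $\sigma\in\cW$ satisfies $\p\circ\sigma=\rho_{*}\circ L$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cW_{1}=\cW\otimes_{\C[\theta_{L}]}\C(\theta_{L})$. This differential module contains $\cW$, its derivation is injective, and the $\theta_{M}$ extend to it. As $\ell^{-1}$ lowers the order, the field $\C(\theta_{L})((\ell^{-1}))$ acts on $\Psi(\cW_{1})$, and this action commutes with $\delta_{L}$. We put
$$X=r(\ell,\theta_{L})^{-1}Z\in\Psi(\cW_{1}),\qquad U=\theta_{L}X.$$
Then $\delta_{L}X=B$. For $G\in\fg$, (\ref{eqcoc}) gives $\delta_{L}(\delta_{M}X-Q_{G})=0$. By Lemma \ref{lemord}, $\delta_{M}X=Q_{G}$. This proves (1) and (2).

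We must check that $U$ has its coefficients in $\cW$. Let $Y$ be the image of $X$ in $\Psi(\cW_{1}/\cW)$. For all $G\in\fg$ we have
$$[M,Y]=\theta_{M}Y.$$
For $M=L$, Lemma \ref{lemord}(1) shows that $\wt Y$ is diagonal. For every $M$, the right hand side has order at most $\ord Y$. By Lemma \ref{lemcent}(2), $\wt Y_{ii}$ commutes with $R_{i}$. Therefore $\theta_{L}Y=[L,Y]=0$, which means that $U\in\Psi(\cW)$.

Finally, $B$ and $\wt B$ have order at most $n$, and their coefficient of $\p^{n}$ is $-n\rho^{-n-1}\rho_{*}\Lambda$. By Lemma \ref{lemord}, the off-diagonal entries of $\wt X$ have order at most $0$, and $\wt X_{ii}=\xi_{i}\p+\cdots$ with $(\rho\xi_{i})'=-\rho_{*}$. Since the derivation is injective, the $\xi_{i}$ are all equal to some $\xi$. We obtain (3) with $\sigma=-\rho\,\theta_{L}\xi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propP}]
Let $\kappa\in\C$, and let $w$ be a holomorphic solution of $Lw=\kappa\f'$. We put
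$$T=U(w)+\kappa\p.$$

We first show that $T$ commutes with $L$. Evaluate Lemma \ref{lemU}(2) at $w$ and use (\ref{eqtr}). We find $[M,U(w)]-U(Mw)=\kappa[\p,M]$, that is,
\begin{equation}\label{eqT}
[M,T]=U(Mw)\qquad\hbox{for all }G\in\fg.
\end{equation}
The special case $\kappa=0$, $w=\f'$, $M=L$ says that $U(\f')$ commutes with $L$. So $S^{-1}U(\f')S$ is diagonal. In general $[L,T]=\kappa U(\f')$, and Lemma \ref{lemord}(1) shows that $\wt T$ is diagonal. The right hand side of (\ref{eqT}) has order at most one for every $M$. By Lemma \ref{lemcent}(2), $[L,T]=0$.

Next we choose $\kappa$ and $w$. By Lemma \ref{lemU}(3),
$$T=\beta\rho^{-1}\p+\cdots,\qquad\beta=\kappa\rho-\sigma(w).$$
Here $\beta$ is a constant, since $\beta'=\kappa\rho_{*}(\f')-\rho_{*}(Lw)=0$. Suppose that $\beta=0$ for all choices. Taking $\kappa=0$, we see that $\sigma$ vanishes on $\ker L$, so Euclidean division gives $\sigma=\tau\circ L$ with $\tau\in\cW$. From $\p\circ\sigma=\rho_{*}\circ L$ we get $\p\circ\tau=\rho_{*}$. Taking $\kappa=1$, we get $\rho=\tau(\f')$. Then $\f$ is exceptional, contrary to the hypothesis. We may thus assume that $\beta\neq0$.

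It remains to clear denominators. Write
$$r=\theta_{L}^{s}r_{0},\qquad r_{0}=p(\ell)+\theta_{L}\,p_{1}(\ell,\theta_{L}),\qquad p\neq0.$$
After scaling $r$, we may assume that $p$ is monic. Since $\theta_{L}$ is injective on $\cW$, Lemma \ref{lemU}(1) implies that $r_{0}U$ is differential. We evaluate it at $\f'$ and at $w$. As $L\f'=0$, we find that
$$U(\f')p(L)\qquad\hbox{and}\qquad U(w)p(L)+\kappa U(\f')p_{1}(L,0)$$
are differential operators. Multiplying the second one on the right by $p(L)$, we see that $U(w)p(L)^{2}$ is differential. So $P=\beta^{-1}Tp(L)^{2}$ is a differential operator that commutes with $L$. It has the form (\ref{eqP}), with $q=2\deg p$.
\end{proof}

\subsection{}
In case (II) we reach the exceptional waves by deforming them among the stationary solutions of a higher symmetry.

\begin{propo}\label{propII}
In case (II), the conclusion of Proposition \ref{propP} holds for every travelling wave.
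\end{propo}

\begin{proof}
In $\cA[D]$ we have a unique decomposition $\rho_{*}=D\circ\tau+E$ with $E\in\cA$, and $E$ is the variational derivative of $\rho$. Put $H=\rho-\tau(u_{1})$. This function has order at most $2n$. By uniqueness of the decomposition in $\cM[\p]$, it vanishes along every exceptional solution.

We claim that $H\neq0$. Otherwise, $DH=Eu_{1}$ gives $E=0$. A function of order $j\geq1$ with zero variational derivative is affine in $u_{j}$, so we can lower its order by subtracting an element of $D\cA$. Hence $\rho=Dh+c$, with $h\in\cA$ and $c\in\C$. Then $\tau=h_{*}$ and $c=H=0$, which contradicts (II).

Choose a linear combination $G\in\fg$ of the $G_{j}$, of order $N>2n$. The equation $u_{t}=G$ is integrable, with the same $\rho$, since the $G_{j}$ commute with $G$. After shrinking $\Delta$, the solutions of $G=0$ near $\f$ form a holomorphic family $\f_{\zeta}$. It is parameterized by the initial values $\zeta$ in a polydisc of $\C^{N}$. As $H\neq0$ has order less than $N$, the solution $\f_{\zeta}$ is not exceptional for $\zeta$ in a nonempty open set.

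Let $M_{\zeta}$ be the linearization of $G$ at $\f_{\zeta}$, and write $M_{\zeta}=\Lambda_{G}R_{\zeta}^{N}$ with $R_{\zeta}=\rho^{-1}\p+\cdots$. Consider the linear map
$$\C[z]\ni g\longmapsto[g(R_{\zeta})_{+},M_{\zeta}].$$
By Lemma \ref{lemcent}(1), every differential operator that commutes with $M_{\zeta}$ is of the form $g(R_{\zeta})_{+}$. So this map has finite rank if and only if $M_{\zeta}$ commutes with differential operators of all large orders. This is the case if $\f_{\zeta}$ is not exceptional, because Proposition \ref{propP} then gives a commuting operator of order prime to $N$.

For each $d$, the condition that the rank be at most $d$ is closed and analytic in $\zeta$, as it is expressed by the vanishing of minors in Taylor coefficients. By Baire's theorem, the rank is finite for all $\zeta$. In particular, $G^{(1)}$ commutes with a differential operator $P$ of order $nq+1$ for some $q$. The centralizer of $G^{(1)}$ is commutative and contains $L$, so $[L,P]=0$. By Lemma \ref{lemcent}(1), a constant multiple of $P$ has the form (\ref{eqP}).
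\end{proof}

\subsection{}
We now turn to the Galois groups. Let $\cE\subset\cM$ be the $K$-vector space spanned by the nonzero $y$ such that $y'/y\in K$. It is a differential ring.

\begin{propo}\label{propVE}
Assume that $L$ commutes with a differential operator $P$ of the form (\ref{eqP}).
\begin{enumerate}
\item For all but finitely many $\la\in\C$, the operator $P$ has $mn$ distinct eigenvalues on $\ker(L-\la)$, and each eigenvector has the form $yb$, with $b\in K^{m}$ and $y'/y\in K$.
\item For all $k\geq1$ and all $\la\in\C^{k}$, the Galois group of $\VE_{k}(\la)$ is commutative.
\end{enumerate}
\end{propo}

\begin{proof}
(1) The series attached to $P$ by Lemma \ref{lemcent}(1) are $c_{i}^{q}z^{nq+1}+\cdots$. We substitute $z=\omega\la^{1/n}$, where $c_{i}\omega^{n}=1$. From $\chi_{P}(L,P)=0$ we obtain Puiseux series
$$\mu=\omega\la^{q+1/n}+\cdots$$
that are roots of $\chi_{P}(\la,\mu)$. Since the $c_{i}$ are distinct, there are $mn$ distinct values of $\omega$. So the discriminant of $\chi_{P}$ with respect to $\mu$ is not zero, which is the first assertion.

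The coefficients of $P$ lie in $K$, so the Galois group commutes with $P$ and multiplies each eigenvector $\psi$ by scalars. If $y$ is a nonzero entry of $\psi$, then $\psi/y$ and $y'/y$ are invariant, hence defined over $K$.

(2) By (1) and (\ref{eqres}), the following two conditions hold for $\la$ in a nonempty Zariski open subset of $\C^{k}$.
\begin{enumerate}
\item[(a)] The conclusion of (1) holds for every $\la_{I}$.
\item[(b)] If $I_{1},\dots,I_{r}$ are disjoint, $r\geq2$, and $\gamma_{i}\in\Gamma$ has first coordinate $\la_{I_{i}}$, then $\gamma_{1}+\dots+\gamma_{r}\notin\Gamma$.
\end{enumerate}
For (b), we have used that $\la\mapsto(\la_{I_{1}},\dots,\la_{I_{r}})$ is surjective. By Lemma \ref{lemspec}, it suffices to treat such a $\la$. We will show that all the solutions of (\ref{eqVE}) have entries in $\cE$. The Galois group is then a quotient of a diagonalizable group. The construction is that of the perturbation series for multisoliton solutions \cite{Ro}, carried out for two flows at once.

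For each $I$, let $\psi_{I,1},\dots,\psi_{I,mn}\in\cE^{m}$ be a basis of eigenvectors of $P$ in $\ker(L-\la_{I})$. As $M_{0}$ commutes with $P$, we have $M_{0}\psi_{I,j}=\mu_{I,j}\psi_{I,j}$, and $(\la_{I},\mu_{I,j})\in\Gamma$. Consider the graded algebra generated by commuting variables $s_{I,j}$, with the relations $s_{I,j}s_{I',j'}=0$ whenever $I\cap I'\neq\varnothing$. It has two commuting derivations, given by $d_{1}s_{I,j}=\la_{I}s_{I,j}$ and $d_{2}s_{I,j}=\mu_{I,j}s_{I,j}$. We construct
$$W=\sum_{I,j}s_{I,j}\psi_{I,j}+(\hbox{terms of degree}\geq2),$$
with coefficients in $\cE^{m}$, such that the two errors
$$E_{1}=F(\f+W)-d_{1}W,\qquad E_{2}=G_{0}(\f+W)-d_{2}W$$
vanish.

The errors vanish in degree at most one. Suppose that they vanish in degree less than $r$, where $r\geq2$. Their coefficients lie in $\cE^{m}$, by Lemma \ref{lemK}. At $u=\f+W$, the chain rule gives $F_{*}d_{2}W=d_{2}(F(u))$ and $(G_{0})_{*}d_{1}W=d_{1}(G_{0}(u))$. So (\ref{eqsym}) becomes
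$$(F_{*}-d_{1})E_{2}=((G_{0})_{*}-d_{2})E_{1}.$$
Take a nonzero monomial of degree $r$. Let $\nu,\mu$ be its eigenvalues for $d_{1},d_{2}$, and let $e_{1},e_{2}$ be its coefficients in $E_{1},E_{2}$. Then
$$(L-\nu)e_{2}=(M_{0}-\mu)e_{1}.$$
By (b), $f(\nu,\mu)\neq0$, whereas $f(L,M_{0})=0$. Hence there are $\alpha,\beta\in\C[L,M_{0}]$ with $\alpha(L-\nu)+\beta(M_{0}-\mu)=1$. The vector $h=\alpha e_{1}+\beta e_{2}\in\cE^{m}$ satisfies $(L-\nu)h=e_{1}$ and $(M_{0}-\mu)h=e_{2}$. We subtract from $W$ the product of $h$ by the monomial. Once this is done for all monomials of degree $r$, the errors vanish in degree at most $r$. This constructs $W$.

Finally, we substitute $s_{I,j}=\kappa_{I,j}\e_{I}$, with $\kappa_{I,j}\in\C$. We get a solution of (\ref{eqVE}) with entries in $\cE$. Its component $v_{I}$ is the sum of $\sum_{j}\kappa_{I,j}\psi_{I,j}$ and of terms that depend only on the $\kappa_{I',j}$ with $I'\subsetneq I$. By induction on $|I|$, every solution of (\ref{eqVE}) is obtained for a suitable choice of the $\kappa_{I,j}$.
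\end{proof}

\subsection{}
Here we replace travelling waves by more general solutions. Let $G$ be a linear combination of $u_{1}$, $F$ and the $G_{j}$, of order $N\geq2$. Assume that $\Lambda_{G}$ has distinct nonzero eigenvalues, which is automatic for $m=1$. By a \emph{finite-gap solution} we mean a solution $u(x,t)$ of $u_{t}=F$, holomorphic on a bidisc centred on the line $t=0$ and with jets in $\Omega$, such that $G(u)=0$ for such a $G$.

By (\ref{eqlin}), the operators $\p_{t}-F_{*}$ and $G_{*}$ commute along $u$. The modes of the variational equation are therefore the solutions of the compatible system of rank $mN$
\begin{equation}\label{eqfg}
v_{t}=F_{*}v,\qquad G_{*}v=\mu v.
\end{equation}
Let $K_{u}$ be the $(\p_{x},\p_{t})$-differential field generated over $\C$ by $\rho(u)$ and the coefficients of $F_{*}$ and $G_{*}$ along $u$.

\begin{propo}\label{propfg}
In cases (I) and (II), the Galois group of (\ref{eqfg}) over $K_{u}$ is commutative for all $\mu\in\C$, and diagonalizable for all but finitely many $\mu$.
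\end{propo}

\begin{proof}
We diagonalize $G_{*}$ along $u$, and denote again by $S$ and $R_{i}$ the resulting operators. Their coefficients are holomorphic in $(x,t)$ and lie in $K_{u}$. Write $S^{-1}(\p_{t}-F_{*})S=\p_{t}-A$. This operator commutes with $S^{-1}G_{*}S$, so $A$ is diagonal, by the argument of Lemma \ref{lemord}(1). The derivation $\p_{t}-[A_{ii},\cdot]$ kills $R_{i}^{N}$. Looking at leading terms, we see that it kills $R_{i}$.

We apply Proposition \ref{propP} or \ref{propII} to the equation $u_{t}=G$ and its stationary solution $u(\cdot,0)$. We obtain series $g_{i}$ such that $P=S\diag(g_{i}(R_{i}))S^{-1}$ is a differential operator at $t=0$. By Proposition \ref{propVE}(1), it has distinct eigenvalues on $\ker(G_{*}-\mu)|_{t=0}$ for all but finitely many $\mu$.

By the first paragraph, $\p_{t}P=[F_{*},P]$, and so $\p_{t}P_{-}=[F_{*},P_{-}]_{-}$. By induction, all the $t$-derivatives of $P_{-}$ vanish at $t=0$. Hence $P$ is a differential operator for all $t$. It acts on the solutions of (\ref{eqfg}) and commutes with the Galois group. These solutions are determined by their restrictions to $t=0$, so the eigenvalues of $P$ are distinct for all but finitely many $\mu$. For these $\mu$ the group is diagonalizable, and Lemma \ref{lemspec} treats the others.
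\end{proof}

\subsection{}
Propositions \ref{propP}, \ref{propII}, \ref{propVE} and \ref{propfg}, together with Lemma \ref{lemspec}, give the following statement.

\begin{theo}\label{main}
Let $u_{t}=F$ be an integrable evolution equation of order $n\geq2$. Assume that its leading matrix is constant with distinct nonzero eigenvalues, or that it is scalar and $\rho$ is not a total derivative. Let $\f$ be any travelling wave, and $L$ the linearization at $\f$ in the moving frame.
\begin{enumerate}
\item The operator $L$ commutes with a differential operator of the form (\ref{eqP}), whose order is $1$ modulo $n$. For all but finitely many $\la$, the equation $Lv=\la v$ has a basis of solutions of the form $b\,e^{\int h}$, with $b\in K^{m}$ and $h\in K$.
\item For all $k\geq1$ and all $\la\in\C^{k}$, the differential Galois group of $\VE_{k}(\la)$ over $K$ is commutative. It remains commutative if we adjoin the $\la$-derivatives, up to any order, of the solutions with fixed initial values.
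\item Along every finite-gap solution, the differential Galois group of (\ref{eqfg}) over $K_{u}$ is commutative for all $\mu\in\C$.
\end{enumerate}
\end{theo}

The $\la$-derivatives in (2) account for the perturbations that carry powers of $t$. If $\rho$ is not included in the base field, then $K$ is a finite extension of that field, and the groups are virtually commutative, as in \cite{MRS}. In case (I), the proofs of (1) and (2) do not use that the $G_{j}$ commute with each other. Our method does not cover leading matrices with repeated eigenvalues.

\section{Examples}\label{sec3}

The first example lists some equations to which Theorem \ref{main} applies. The next two use it as an obstruction to integrability. The last one shows that the condition on $\rho$ cannot be dropped.

\begin{ex}[Classical equations]
Case (I) contains the Korteweg--de Vries equation, the Krichever--Novikov equation, and the nonlinear Schr\"odinger system
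$$u_{t}=u_{xx}+2u^{2}v,\qquad v_{t}=-v_{xx}-2uv^{2}.$$
Case (II) contains the Harry Dym equation $u_{t}=u^{3}u_{xxx}$, for which $\rho=1/u$. For the cnoidal waves considered in \cite{MRZ}, we have $K=\C(\wp,\wp')$. So the variational equations of all orders along a cnoidal wave have commutative Galois groups over the field of elliptic functions, for all $\la$, including the resonant values.
\end{ex}

\begin{ex}[Resonances of the Painlev\'e test]\label{exres}
We are in case (I). Assume that $F$ is polynomial and weighted homogeneous: the $i$-th component of $u_{j}$ has weight $\omega_{i}+j$, and the $i$-th component of $F$ has weight $\omega_{i}+n$. Put $x^{\omega}=\diag(x^{\omega_{1}},\dots,x^{\omega_{m}})$, and let $\f=x^{-\omega}b$, with $b\in\C^{m}$, be a stationary solution. The operator $\widehat L=x^{\omega}Lx^{-\omega}$ is homogeneous, that is,
$$\widehat L(x^{s}v)=x^{s-n}A(s)v\qquad\hbox{for }v\in\C^{m},$$
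where $A(s)$ is a polynomial matrix. The $mn$ roots of $\det A$ are the resonances, or Kovalevskaya exponents, of the Painlev\'e test \cite{ARS}.

\emph{If the equation is integrable, then the multiset of the resonances in $\C/n\Z$ is invariant under $s\mapsto s+1$.}

Indeed, $x^{\omega}Px^{-\omega}$ commutes with $\widehat L$. The formula of Lemma \ref{lemcent}(1), applied to $\widehat L$, shows that its coefficients lie in $\C[x^{-1}]$. Each of its homogeneous components commutes with $\widehat L$. The component that contains the leading term sends $x^{s}v$ to $x^{s-nq-1}A_{1}(s)v$, with $\det A_{1}\neq0$. Hence
$$A(s-nq-1)A_{1}(s)=A_{1}(s-n)A(s).$$
We take determinants and compare the roots modulo $n$.

If $m=1$ and $\f'\neq0$, then $-1$ is a resonance, since $L\f'=0$. In this case the resonances are integers, pairwise distinct modulo $n$.
\end{ex}

\begin{ex}[Generalized Korteweg--de Vries equation]
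Let $F=u_{3}+u_{0}^{p}u_{1}$, where $p$ is a positive integer, and let $\omega=2/p$. There is a stationary solution $\f=bx^{-\omega}$ with $b^{p}=-(\omega+1)(\omega+2)$, and
$$L=\p\circ\left(\p^{2}-\frac{(\omega+1)(\omega+2)}{x^{2}}\right).$$
The resonances are $-1$, $\omega+2$ and $2\omega+2$. Example \ref{exres} gives back the known fact that there is no hierarchy of polynomial symmetries for $p\geq3$.
\end{ex}

\begin{ex}[An integrable equation with nonsolvable Galois groups]
Consider
\begin{equation}\label{eqcounter}
u_{t}=\frac{u_{xx}}{u_{x}^{2}}-\frac{1}{u_{x}}+(u^{2}+1)u_{x}.
\end{equation}
Here $\rho=u_{1}$ is a total derivative. The change of variables $\psi(u(x,t),t)=e^{x}$ turns (\ref{eqcounter}) into the linear equation $\psi_{t}=(\p_{y}^{2}-y^{2}-1)\psi$ for $\psi(y,t)$. The commuting flows $\psi_{t}=(\p_{y}^{2}-y^{2}-1)^{j}\psi$ correspond to
$$G_{j}=-u_{1}e^{-x}\left((u_{1}^{-1}D)^{2}-u_{0}^{2}-1\right)^{j}e^{x},$$
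where $De^{x}=e^{x}$. These functions do not depend on $x$, they commute, and $G_{j}$ has order $2j$. So (\ref{eqcounter}) is integrable.

The function $\f=\sqrt{2x}$ is a stationary solution, and $K=\C(y)$ with $y=\f(x)$. The substitution $v=y^{-1}e^{-x}\eta(y)$ turns $Lv=\la v$ into the Weber equation
$$\frac{d^{2}\eta}{dy^{2}}=(y^{2}+1+\la)\eta.$$
Its Galois group over $\C(y)$ is $\mathrm{SL}_{2}(\C)$ unless $1+\la$ is an odd integer; see \cite{Kov}. The two equations have the same quotients of solutions. Hence, for $\la\notin2\Z$, the Galois group of $\VE_{1}(\la)$ maps onto $\mathrm{PSL}_{2}(\C)$, and its identity component is not solvable.
\end{ex}

\end{document}
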